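# Exact intrinsic localized modes in the magnon gaps of a two-dimensional checkerboard ferromagnetic lattice

Claude

*Autonomous unpublished manuscript*

ABSTRACT

A rigorous study of intrinsic localized modes in the checkerboard Heisenberg ferromagnet with the Dzyaloshinskii–Moriya interaction is presented. The semiclassical spin equations are treated without truncation, and the existence proofs need neither weak coupling nor small amplitude. All modes obtained decay exponentially in every direction. We prove that every frequency of the topological magnon gap lying above the sum of the Zeeman and exchange fields carries such a mode. Under one explicit inequality on the couplings, this is the whole gap. Modes also exist at almost every frequency between the Zeeman frequency and the acoustic band, while no uniformly precessing mode exists above the optical band. In addition, we construct an orbitally stable family, and we show that near the upper edge of the gap the modes are governed by two coupled nonlinear Schrödinger equations.

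## 1. Introduction

Intrinsic localized modes, or discrete breathers, are time-periodic and spatially localized excitations of perfect nonlinear lattices [1]. MacKay and Aubry proved their existence in networks of weakly coupled oscillators [2], and they have been observed in an antiferromagnet [3]. For classical spins, Zolotaryuk *et al.* [4] and Speight and Sutcliffe [5] gave existence proofs at weak coupling, and Noble treated small amplitudes in chains [6]. Their continuum counterparts are magnon droplets [7].

Less is known about two-dimensional spin lattices with several magnon bands. Elyasi *et al.* studied soliton formation in the gap of a spin version of the Haldane model [8], and a multiple-scale method was applied to the honeycomb ferromagnet in Ref. [9]. Recent works on honeycomb and kagome oscillator lattices rely on weak coupling, asymptotics or numerics [10,11]. For discrete nonlinear Schrödinger (NLS) equations, on the other hand, Weinstein constructed ground states variationally [12], and Pankov obtained gap solitons by linking and periodic approximation [13]. Cheng and Pankov added nonlinear hopping [14]. These theorems do not cover spins. A spin lies on a sphere, its nonlinearity is singular at the equator, and any state with a few reversed spins is a static solution that must be excluded.

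The closest work is that of Feng, Zhu and Tang [15] on the checkerboard ferromagnet, whose magnon bands are topologically nontrivial [16,17]. They formally reduced the dynamics to an NLS equation and found bright and dark modes at the center and corner of the Brillouin zone. These approximate solutions have envelopes that are constant along a line. Hence they contain infinitely many magnons and are not localized in the plane.

In this article, we prove that the same Hamiltonian has exact modes localized in both directions. For the parameters of Ref. [15], they fill the entire topological gap. To our knowledge, this is the first existence proof covering a whole gap between magnon bands of a two-dimensional spin lattice. The variational tools are classical and are credited where used. The ingredients specific to spins are an exact form of the energy with a positive nonlinear part, a maximum principle that keeps the spins off the equator, and an argument that excludes the static states.

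## 2. The lattice model Hamiltonian and its equations of motion

The Hamiltonian of Ref. [15] is

$$H=-J_1\sum_{\langle i,j\rangle}\vec S_i\cdot\vec S_j-J_2\sum_{\langle\langle i,j\rangle\rangle}\vec S_i\cdot\vec S_j+D\sum_{\langle i,j\rangle}\nu_{ij}(S_i^xS_j^y-S_i^yS_j^x)-A\sum_i(S_i^z)^2-h\sum_iS_i^z, \tag{1}$$

where $J_1,J_2>0$, $D\ge0$, $A\ge 0$ and $h=g\mu_BH_{{\rm ext},z}$. The sites are $\mathbf r=(m,n)$, with $m,n$ both even (sublattice A) or both odd (sublattice B). The $J_1$ bonds have directions $(\pm1,\pm1)$. The $J_2$ bonds have directions $(0,\pm2)$ on A and $(\pm2,0)$ on B. For $i\in$ A and $j=i+(s,s')$ we have $\nu_{ij}=-\nu_{ji}=-ss'$, and $\nu_{ij}=0$ off the $J_1$ bonds. Translations always mean shifts by $2\mathbb Z^2$.

Let $J=(J_{ij})$ be the symmetric matrix of exchange constants, and set

$$T_{ij}=J_{ij}+iD\nu_{ij},\qquad Z=\sum_jJ_{ij}=4J_1+2J_2,\qquad \tau=\sum_j|T_{ij}|=4\sqrt{J_1^2+D^2}+2J_2 .$$

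We take a product of spin coherent states with $\langle S_i^+\rangle=Su_i$, $\langle S_i^z\rangle=Sz_i$ and $|u_i|^2+z_i^2=1$. The time-dependent variational principle gives the Landau–Lifshitz equations

$$i\dot u_i=hu_i+S\{[(Jz)_i+2az_i]u_i-z_i(Tu)_i\},\qquad \dot z_i=S\,{\rm Im}[u_i^*(Tu)_i], \tag{2}$$

with $a=A(1-1/2S)$. For classical spins one simply puts $a=A$.

Equation (2) has the same magnon spectrum as the bosonized equations of Ref. [15], but the nonlinear terms differ. In particular, the frequency of uniform precession in Eq. (2) is independent of $J_1$ and $J_2$ at every amplitude, as rotational invariance requires.

Put $w_i=1-z_i$. The phase space $\mathcal M$ consists of the square-summable sequences $x=(u,w)$ with

$$|u_i|^2+w_i^2=2w_i . \tag{3}$$

We write $\langle u,v\rangle={\rm Re}\sum_iu_i^*v_i$, $\|\cdot\|_q$ for the $\ell^q$ norm, and $\|\cdot\|=\|\cdot\|_2$. By Eq. (3), the energy above the fully polarized state is exactly $S^2E+ShN$, where

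$$E=\tfrac12\langle u,Lu\rangle+\tfrac12\langle w,(Z-J)w\rangle,\qquad N=\sum_iw_i=\tfrac12\|x\|^2,\qquad L=Z+2a-T. \tag{4}$$

Here $SN$ is the magnon number, and $Z-J\ge0$. Equation (2) is locally Lipschitz in $\ell^2$ and conserves $E$ and $N$, so its solutions exist for all times.

By a *mode* we mean a solution $(e^{-i\Omega t}u,w)$ with $(u,w)\in\mathcal M$ and $u\ne0$. Its frequency is written as $\Omega=h+S\lambda$. Passing to the rotating frame, one sees that modes are the critical points on $\mathcal M$, with $u\neq0$, of

$$F_\lambda=E-\lambda N=\tfrac12\langle u,(L-\lambda)u\rangle-\tfrac12\langle w,(\kappa+J)w\rangle,\qquad \kappa=\lambda-Z. \tag{5}$$

States with $u=0$ will be called *collinear*. They are critical points for every $\lambda$, but they do not move.

## 3. Magnon spectrum and exact amplitude equation

With $\mu=\lambda-Z-2a$, the Bloch matrix of $L-\lambda$ is

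$$L(\mathbf k)-\lambda=-\begin{pmatrix}\mu+2J_2\cos2k_y&\beta_{\mathbf k}\\ \beta_{\mathbf k}^*&\mu+2J_2\cos2k_x\end{pmatrix}, \tag{6}$$

where $\beta_{\mathbf k}=4(J_1\cos k_x\cos k_y+iD\sin k_x\sin k_y)$. In terms of $c_{x,y}=\cos^2k_{x,y}$ and $s_{x,y}=\sin^2k_{x,y}$, its determinant equals

$$[(\mu+2J_2)^2-16J_1^2]\,c_xc_y+[(\mu-2J_2)^2-16D^2]\,s_xs_y+[\mu^2-4J_2^2]\,(c_xs_y+s_xc_y). \tag{7}$$

This is a convex combination of the three square brackets, and each bracket is attained at a symmetry point. Therefore the extreme points of the spectrum of $L$ are

$$\lambda_{\min}=2a+4\min(0,J_1+J_2-D),\qquad \lambda_{\max}=Z+2a+\max(4J_1-2J_2,\,2J_2+4D). \tag{8}$$

Moreover, $\lambda$ lies between the acoustic and optical bands exactly when all three brackets are negative, that is, when

$$\max(-2J_2,\,2J_2-4D)<\mu<\min(2J_2,\,4J_1-2J_2). \tag{9}$$

This is the topological gap. It is open when $D>0$ and $J_2<J_1+D$.

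Inserting a mode into Eq. (2), we get $z_i[(L-\lambda)u]_i=[(\kappa+J)w]_iu_i$, or

$$(L-\lambda)u=Vu,\qquad V_i=\frac{\kappa w_i+(Jw)_i}{z_i}. \tag{10}$$

At the finitely many sites where $z_i=0$ we have $|u_i|=1$, and we define $V_i$ by the first equation. Conversely, if no $z_i$ vanishes, Eq. (10) implies both equations in (2), because $V$ is then real.

Suppose that $\lambda$ is at a distance $\Delta>0$ from the spectrum. Following Combes and Thomas [18], let $\phi_i=\exp[\theta\min(|\mathbf r_i|,R)]$ with $\theta>0$. No bond is longer than 2, so

$$\Delta\|\phi u\|\le\|(L-\lambda)\phi u\|\le\|V\phi u\|+\tau(e^{2\theta}-1)\|\phi u\|.$$

Let $\tau(e^{2\theta}-1)<\Delta$. Since $V_i\to0$ at infinity, the right-hand side can be absorbed on the left, apart from the contribution of a fixed finite set of sites. Thus $\|\phi u\|$ is bounded as $R\to\infty$. Every mode outside the bands therefore satisfies

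$$|u_i|\le C_\theta e^{-\theta|\mathbf r_i|}\qquad\text{for all }\theta<\tfrac12\ln(1+\Delta/\tau). \tag{11}$$

## 4. Nonlinear localized modes

### A. The modes in the topological gap

Let $\lambda$ lie outside the spectrum, with $Z<\lambda<\lambda_{\max}$. Then $0<\kappa<2a+\tau$, and the matrix $\kappa+J$ in Eq. (5) has nonnegative entries.

In the upper hemisphere $w_i=1-\sqrt{1-|u_i|^2}$, which is singular at the equator. To remove the singularity, set $\zeta=\kappa/[2(2a+\tau)]$. Define $W(s)=1-\sqrt{1-s}$ for $0\le s\le1-\zeta^2$, and continue $W$ along its tangent line for larger $s$. Then $W$ is convex and $C^1$, with $\frac12\le W'\le\frac1{2\zeta}$ and $sW'\ge W\ge s/2$. Writing $W_i=W(|u_i|^2)$, we consider

$$G(u)=\tfrac12\langle u,(L-\lambda)u\rangle-\Psi(u),\qquad \Psi=\tfrac12\langle W,(\kappa+J)W\rangle. \tag{12}$$

Its critical points solve $(L-\lambda)u=Vu$ with $V_i=2W'(|u_i|^2)[(\kappa+J)W]_i$. The properties of $W$ give

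$$\langle u,Vu\rangle\ge4\Psi\ge\frac\kappa2\|u\|_4^4,\qquad \|V\|_q\le C_0\|u\|_{2q}^2,\qquad C_0=\frac{\lambda}{2\zeta^2}. \tag{13}$$

As in Ref. [13], we first work with sequences of period $2p$ in $m$ and $n$, summing over one period. This finite-dimensional space splits into the positive and negative spectral subspaces $Y^\pm$ of $L-\lambda$. All eigenvalues of $L-\lambda$ have modulus at least $\Delta$.

Let $u\ne0$ be a periodic critical point, and let $i$ be a site where $|u_i|$ is largest. The equation at this site reads $(V_i+\kappa)u_i=2au_i-(Tu)_i$, so $V_i+\kappa\le2a+\tau$. On the other hand, $V_i\ge2\kappa W_iW'(|u_i|^2)$. If $|u_i|^2\ge1-\zeta^2$, this gives $V_i+\kappa\ge\kappa/\zeta=2(2a+\tau)$, which is impossible. Hence $|u_i|^2<1-\zeta^2$, and the same inequality gives $V_i+\kappa\ge\kappa/\sqrt{1-|u_i|^2}$. Consequently

$$z_j=\sqrt{1-|u_j|^2}\ \ge\ \frac{\lambda-Z}{2a+\tau}\qquad\text{at every site } j. \tag{14}$$

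The modified part of $W$ is thus never reached, and $u$ solves the true equation (10).

We next use the linking theorem (Ref. [19], Theorem 5.3) in the following finite-dimensional form. Suppose that a $C^1$ function $G$ on $Y^-\oplus Y^+$ tends to $-\infty$ at infinity, is nonpositive on $Y^-$, and is positive on a sphere about the origin in $Y^+$. Then, for any nonzero $e\in Y^+$, it has a positive critical value not exceeding $\max\{G(y+se):y\in Y^-,\ s\ge0\}$. These hypotheses hold because Eq. (13) gives $\frac\kappa8\|u\|_4^4\le\Psi\le\frac{C_0}4\|u\|_4^4$.

By Hölder's inequality, $s\|e\|^2=\langle e,y+se\rangle\le\|e\|_{4/3}\|y+se\|_4$. Therefore

$$G(y+se)\le\frac{s^2}2\langle e,(L-\lambda)e\rangle-\frac{\kappa s^4\|e\|^8}{8\|e\|_{4/3}^4}.$$

At a critical point, $G=\frac12\langle u,Vu\rangle-\Psi\ge\frac\kappa8\|u\|_4^4$. Maximizing over $s$, we obtain a nonzero periodic solution with

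$$\|u\|_4^4\le\frac{4\langle e,(L-\lambda)e\rangle^2\,\|e\|_{4/3}^4}{\kappa^2\|e\|^8}. \tag{15}$$

To make this bound uniform in $p$, fix a nonzero $e\in\ell^1$ in the spectral subspace $L>\lambda$ of the infinite lattice. The projection of a suitable single-site state will do, since the projector is nonzero and smooth in $\mathbf k$. The periodizations $\sum_{\mathbf l\in\mathbb Z^2}e(\mathbf r+2p\mathbf l)$ belong to $Y^+$, because their Fourier coefficients are values of the Fourier transform of $e$. For these vectors the right-hand side of Eq. (15) tends to its value for $e$ as $p\to\infty$.

Finally, $\Delta\|u\|\le\|Vu\|$. Combining this with Eq. (13) and $|u_i|<1$, we find

$$\Delta\|u\|\le C_0\|u\|_4^2,\qquad \|u\|_\infty^2\ge\Delta/C_0. \tag{16}$$

Translate each periodic solution so that $|u_i|$ is largest at $(0,0)$ or $(1,1)$, and take a pointwise convergent subsequence as $p\to\infty$. By Eq. (16), the limit is nonzero and square-summable. It satisfies Eqs. (14) and (15), and it solves Eq. (10) because Eq. (14) keeps the denominators away from zero. We have proved the main result.

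*For every $\lambda$ outside the magnon bands with $Z<\lambda<\lambda_{\max}$, Eq. (2) has a mode of frequency $h+S\lambda$ obeying the bounds (11) and (14). By Eq. (9), this includes every frequency of the topological gap whenever*

$$a\ge\min(J_2,\ 2D-J_2). \tag{17}$$

Condition (17) holds for all $D$ if $a\ge J_2$, and it holds without any anisotropy if $D\le J_2/2$. For $J_2\le J_1$, the upper half of the gap is covered in every case.

The parameters of Ref. [15] are $J_1=A=1$, $J_2=0.2$ and $S=h=10$, so $a=0.95$ and Eq. (17) is satisfied. The modes fill $73<\Omega<77$ for $D=0.1$ and $69<\Omega<77$ for $D=0.5$.

The proof used only periodicity, finite range, nonnegative $J_{ij}$ with constant row sum, and the hermiticity of $T$. It therefore applies in any dimension, for example to honeycomb and kagome ferromagnets with Dzyaloshinskii–Moriya (DM) vectors along the field.

### B. The modes near the upper edge of the gap

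Let $J_2<J_1$ and $D>0$, and put $\mu=2J_2-\delta$ with $\delta>0$ small. Then $\Delta=\delta$ and $\kappa\to2a+2J_2>0$ as $\delta\to0$, so Sec. 4A applies. Below, $C$ denotes constants independent of $\delta$.

The bottom of the optical band is reached at the midpoints of the zone edges, $\mathbf X_A=(0,\pi/2)$ and $\mathbf X_B=(\pi/2,0)$. Let $d(\mathbf k)$ be the distance to these points modulo $\pi\mathbb Z^2$. By Eq. (7), the modulus of the determinant is at least $(\delta+d^2)/C$. Hence $\mathcal R(\mathbf k)=(L(\mathbf k)-\lambda)^{-1}$ satisfies

$$|\mathcal R(\mathbf k)|\le\frac C{\delta+d^2},\qquad \|\mathcal R\|_{L^q}\le C\delta^{1/q-1}\quad(q>1), \tag{18}$$

where the norm is taken over the Brillouin zone.

We choose $e$ with Fourier transform $\chi((\mathbf k-\mathbf X_A)/\sqrt\delta)\,v(\mathbf k)$, where $\chi$ is a smooth bump function and $v$ is a locally smooth unit optical eigenvector. Then $\|e\|^2\ge\delta/C$ and $\langle e,(L-\lambda)e\rangle\le C\delta^2$. Integration by parts gives $|e(\mathbf r)|\le C\delta(1+\sqrt\delta|\mathbf r|)^{-3}$, so $\|e\|_{4/3}^4\le C\delta$. Equation (15) now yields $\|u\|_4^4\le C\delta$.

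By the Hausdorff–Young inequality, $\|\widehat{Vu}\|_{L^4}\le C\|V\|\,\|u\|_4\le C\delta^{3/4}$. Since $\hat u=\mathcal R\widehat{Vu}$, Eq. (18) with $q=4/3$ and $q=4$ gives $\|u\|_\infty\le C\|\hat u\|_{L^1}\le C\sqrt\delta$ and $\|u\|\le C$. With $q=2$ it gives

$$\|u\|_\infty\le C\delta^{-1/2}\|Vu\|\le C\delta^{-1/2}\|u\|_\infty^2\|u\|\le C\|u\|_\infty\|u\|,$$

so $\|u\|\ge1/C$. Together with Eq. (16) and $\frac12\|u\|^2\le N\le\|u\|^2$, this shows that

$$C^{-1}\sqrt\delta\le\|u\|_\infty\le C\sqrt\delta,\qquad C^{-1}\le N\le C. \tag{19}$$

On each sublattice $s=$ A, B, let $\hat u_s(\mathbf k)=\sum_{\mathbf r\in s}u_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}$. Fourier inversion gives

$$u_{\mathbf r}=\sqrt\delta\,e^{i\mathbf X_s\cdot\mathbf r}f_s^\delta(\sqrt\delta\,\mathbf r),\qquad f_s^\delta(\boldsymbol\xi)=\frac1{\pi^2\sqrt\delta}\int_{[-\pi/2,\pi/2]^2}\hat u_s(\mathbf X_s+\mathbf q)\,e^{i\mathbf q\cdot\boldsymbol\xi/\sqrt\delta}\,d^2q . \tag{20}$$

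These envelopes are uniformly bounded. Near $\mathbf X_B$, the A row of the adjugate of the matrix (6) is $O(\delta+d)$. Hence the A row of $\mathcal R(\mathbf X_A+\mathbf q)$ is bounded by $C(\delta+|\mathbf q|^2)^{-1}+C(\delta+d^2)^{-1/2}$. Its product with $|\mathbf q|^{1/2}$ has $L^2$ norm at most $C\delta^{-1/4}$. Using $\|Vu\|\le C\delta$ and $|e^{it}-1|\le2|t|^{1/2}$, we get

$$|f_A^\delta(\boldsymbol\xi)-f_A^\delta(\boldsymbol\xi')|\le C|\boldsymbol\xi-\boldsymbol\xi'|^{1/2},$$

and likewise for B. By the Arzelà–Ascoli theorem, every sequence $\delta\to0$ has a subsequence along which the envelopes converge locally uniformly to some $(f_A,f_B)$. The limit is square-integrable by Eq. (19). It is nonzero because $|u_i|$ is largest in the cell at the origin.

To identify the limit, take a smooth compactly supported $\varphi(\boldsymbol\xi)$ and put $\psi=(D\partial_x-iJ_1\partial_y)\varphi/J_2$. Let $\Phi_{\mathbf r}$ equal $e^{i\mathbf X_A\cdot\mathbf r}\varphi(\sqrt\delta\,\mathbf r)$ on A and $\sqrt\delta\,e^{i\mathbf X_A\cdot\mathbf r}\psi(\sqrt\delta\,\mathbf r)$ on B. Taylor expansion shows that $(L-\lambda)\Phi=O(\delta^{3/2})$ on B, while on A

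$$(L-\lambda)\Phi=\delta e^{i\mathbf X_A\cdot\mathbf r}\left[(1+4J_2\partial_y^2)\varphi-4(D\partial_x+iJ_1\partial_y)\psi\right]+O(\delta^{3/2}).$$

Only $O(1/\delta)$ sites are involved. On A, Eq. (10) gives $V/\delta\to(a+2J_2)|f_A|^2+2J_1|f_B|^2$. We divide the identity $\langle(L-\lambda)\Phi,u\rangle=\langle\Phi,Vu\rangle$ by $\sqrt\delta$ and pass to the limit in the Riemann sums. Repeating the calculation at $\mathbf X_B$, we obtain, in the weak sense,

$$\begin{aligned}(1-p_1\partial_x^2-p_2\partial_y^2)f_A&=\left[(a+2J_2)|f_A|^2+2J_1|f_B|^2\right]f_A,\\ (1-p_2\partial_x^2-p_1\partial_y^2)f_B&=\left[(a+2J_2)|f_B|^2+2J_1|f_A|^2\right]f_B,\end{aligned} \tag{21}$$

with $p_1=4D^2/J_2$ and $p_2=4(J_1^2-J_2^2)/J_2$.

*For $J_2<J_1$ and $D>0$, the gap modes can thus be chosen to satisfy Eq. (19) near the upper edge. Along subsequences, their envelopes converge locally uniformly to a nonzero square-integrable solution of Eq. (21).*

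These modes are carried by the midpoints of the zone edges, rather than by the center or corner examined in Ref. [15]. The DM interaction alone supplies the dispersion $p_1$ across the $J_2$ chains. The magnon number stays away from zero as the amplitude vanishes, in line with the known thresholds in two dimensions [12,20]. Systems like Eq. (21) also describe gap solitons in periodic potentials [21].

### C. The modes below the acoustic band

Now suppose that $\lambda_{\min}>0$, and let $0<\lambda<\lambda_{\min}$. For $\lambda\le Z$ the bound (14) is lost, so we work on all of $\mathcal M$. Equations (3) and (4) give

$$E\ge\tfrac12\lambda_{\min}\|u\|^2\ge\lambda_{\min}N\left(1-\tfrac12\|w\|_\infty\right). \tag{22}$$

Fix $\lambda_0\in(0,\lambda_{\min})$, and let $x_0$ be the collinear state with all spins reversed in a large square. Its $E$ grows like the perimeter and its $N$ like the area, so we can arrange that $F_\lambda(x_0)<0$ for all $\lambda\ge\lambda_0$. Define the mountain-pass level

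$$c(\lambda)=\inf_\gamma\max_{x\in\gamma}F_\lambda(x), \tag{23}$$

where $\gamma$ runs over continuous paths in $\mathcal M$ from $0$ to $x_0$. By Eq. (22) and $\|w\|_\infty\le N$, we have $c(\lambda)>0$. The function $c$ is nonincreasing, hence differentiable almost everywhere.

We first examine the collinear states $z_i=\sigma_i=\pm1$ with finitely many reversed spins. Near such a state we use $u$ as a coordinate, with $z_i=\sigma_i\sqrt{1-|u_i|^2}$. Then

$$F_\lambda=F_\lambda|_{u=0}+\tfrac12\langle u,Q_\sigma u\rangle+R_\sigma(u),\qquad Q_\sigma=2a-T+{\rm diag}\{\sigma_i[(J\sigma)_i-\lambda]\}. \tag{24}$$

For $\|u\|_\infty\le\frac12$ we have $|R_\sigma|\le C\|u\|^4$ and $\|\nabla R_\sigma\|\le C\|u\|_\infty^2\|u\|$, uniformly in $\sigma$.

One can write ${\rm diag}(\sigma)Q_\sigma=L-\lambda+P_\sigma$, where $P_\sigma$ has finite rank and does not depend on $\lambda$. Thus $Q_\sigma$ has a kernel only at the zeros of $\det[1+P_\sigma(L-\lambda)^{-1}]$. This function is analytic for $\lambda<\lambda_{\min}$ and tends to 1 as $\lambda\to-\infty$. The zeros for all $\sigma$ together therefore form a countable set.

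Fix $\lambda\in(\lambda_0,\lambda_{\min})$ outside this set such that $c'(\lambda)$ exists. Write $c=c(\lambda)$ and $K=|c'(\lambda)|+2$. There is a $b>0$ such that

$$\|Q_\sigma v\|\ge b\|v\|\qquad\text{for all $v$ and all $\sigma$ with at most $K+1$ reversed spins.} \tag{25}$$

Otherwise there would be unit vectors $v^l$ with $Q_{\sigma^l}v^l\to0$. The operator $Q_{\sigma^l}$ differs from the invertible $L-\lambda$ by bounded diagonal entries on at most $7(K+1)$ sites. So $v^l$ stays away from zero at one of these sites. After translation, pointwise limits give a pattern $\sigma$ and a nonzero $v\in\ell^2$ with $Q_\sigma v=0$, contrary to the choice of $\lambda$.

Next we use Struwe's monotonicity argument [22]. For small $\eta>0$, choose a path on which $F_{\lambda-\eta}\le c(\lambda-\eta)+\eta\le c+K\eta$. Since $F_\lambda=F_{\lambda-\eta}-\eta N$, every point of this path with $F_\lambda\ge c$ has $N\le K$.

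Deform the path for unit time by the flow $\dot x=-\nabla F_\lambda$ on $\mathcal M$. This vector field is Lipschitz, and the endpoints stay fixed because they are collinear. Call a point of the deformed path *high* if $F_\lambda\ge c$ there. A trajectory ending at a high point starts with $N\le K$ and has $\int_0^1\|\nabla F_\lambda\|^2dt\le K\eta$, so its length is at most $\sqrt{K\eta}$. All high points therefore satisfy

$$N\le K+1,\qquad c\le F_\lambda\le c+K\eta,\qquad \|\nabla F_\lambda\|\le C\sqrt\eta. \tag{26}$$

Suppose that along some sequence $\eta\to0$ there are high points with $\|u\|_\infty$ bounded away from zero. After translation, a pointwise limit is then a critical point in $\mathcal M$ with $u\ne0$, which is the desired mode.

It remains to exclude the alternative, namely that $\|u\|_\infty\to0$ uniformly over the high points. In that case each high point lies in a chart (24) with at most $K+1$ reversed spins, and Eqs. (25) and (26) give $\|u\|\to0$ uniformly. On such collinear states $F_\lambda$ takes only finitely many values. Hence, for small $\eta$, every high point is within $o(1)$ of a collinear state at level exactly $c$.

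Consider the balls $\|u\|\le\rho$ around these states, with $\rho$ small and independent of $\sigma$ and $\eta$. We claim that any two points of one ball with $F_\lambda<c$ can be joined by a path on which $F_\lambda<c$ and $\|u\|\le2\rho$. Split $u=u^++u^-$ according to the sign of $Q_\sigma$, and use the equivalent norm $|v|_Q=\|\,|Q_\sigma|^{1/2}v\|$. By Eq. (24), $F_\lambda<c$ implies $u^-\ne0$ and $|u^+|_Q\le2|u^-|_Q$. Along the segment $(1-t)u^++(1+t)u^-$, $0\le t\le1$, we then have

$$\frac{dF_\lambda}{dt}=-(1-t)|u^+|_Q^2-(1+t)|u^-|_Q^2+O(|u^-|_Q^4)<0 .$$

The segment ends in the punctured ball of radius $2\rho$ in the negative subspace, where $F_\lambda<c$. Since $Q_\sigma$ is complex linear, that subspace has real dimension at least two, and its punctured ball is path connected. This proves the claim. It is a version of the fact that a mountain-pass point has Morse index at most one [23].

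Distinct collinear states are at least a distance 2 apart. The deformed path therefore meets only finitely many of the balls, and its endpoints lie in none. For small $\eta$, no high point lies on the boundary of a ball. For each ball in turn, we replace the part of the path between first entry and last exit by a path with $F_\lambda<c$. The final path has $\max F_\lambda<c$, which contradicts Eq. (23). Since $\lambda_0$ was arbitrary, we conclude as follows.

*If $\lambda_{\min}>0$, then Eq. (2) has an exponentially localized mode for almost every $\lambda\in(0,\lambda_{\min})$, however strong the exchange coupling is.*

### D. The stable modes

Stable modes are obtained by prescribing the energy per magnon. Let $0<\varepsilon<\lambda_{\min}$, and define

$$\mathcal A_\varepsilon=\{x\in\mathcal M:\ x\ne0,\ E(x)\le\varepsilon N(x)\},\qquad N_\varepsilon=\inf_{\mathcal A_\varepsilon}N. \tag{27}$$

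A similar use of the ratio of energy to mass appears in Ref. [24]. The set $\mathcal A_\varepsilon$ contains large reversed squares, and $N_\varepsilon>0$ by Eq. (22). Let $\mathcal G_\varepsilon$ be the set of its elements with $N=N_\varepsilon$.

Consider any sequence $x^l\in\mathcal M$ with $N(x^l)\to N_\varepsilon$ and $\limsup E(x^l)\le\varepsilon N_\varepsilon$. By Eq. (22), $\liminf\|w^l\|_\infty\ge2(1-\varepsilon/\lambda_{\min})$. After translation, a subsequence converges weakly to some $x\ne0$.

Choose radii tending to infinity so slowly that the part of $x^l$ inside the corresponding disk converges to $x$ in norm. The outer part $y^l$ belongs to $\mathcal M$ and tends weakly to zero. Since $E$ and $N$ are bounded quadratic forms,

$$N(y^l)\to N_\varepsilon-N(x)<N_\varepsilon,\qquad E(x^l)=E(x)+E(y^l)+o(1).$$

The first relation forces $E(y^l)\ge\varepsilon N(y^l)$ for large $l$. The second then gives $E(x)\le\varepsilon N(x)$, and hence $N(x)\ge N_\varepsilon$. It follows that $x\in\mathcal G_\varepsilon$ and that the subsequence converges in norm.

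In particular, $\mathcal G_\varepsilon$ is not empty. Its stability follows as in Cazenave and Lions [25]. Suppose that solutions starting ever closer to $\mathcal G_\varepsilon$ reached a fixed distance from it. By conservation of $E$ and $N$, the states reached would form a sequence of the above kind, which is a contradiction.

On $\mathcal G_\varepsilon$ we have $E=\varepsilon N$, since otherwise one $w_i$ could be lowered slightly without leaving $\mathcal A_\varepsilon$. Thus $\varepsilon N_\varepsilon$ is the minimum of $E$ at $N=N_\varepsilon$, and different $\varepsilon$ give different $N_\varepsilon$. A collinear state has an even integer $N$. So, apart from countably many $\varepsilon$, every element of $\mathcal G_\varepsilon$ has $u\ne0$.

At such an element $\nabla N\ne0$, and therefore $\nabla E=\lambda\nabla N$ for some $\lambda$. If $\lambda>\varepsilon$, a small step along $-\nabla N$ would lower both $N$ and $E-\varepsilon N$, which is impossible. Hence $\lambda\le\varepsilon$, and Eq. (11) applies.

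*For all but countably many $\varepsilon\in(0,\lambda_{\min})$, the nonempty set $\mathcal G_\varepsilon$ consists of exponentially localized modes with $E/N=\varepsilon$ and $\lambda\le\varepsilon$. They minimize the energy at their magnon number. The set is orbitally stable: a solution of Eq. (2) starting sufficiently close to it in $\ell^2$ stays close to it for all times.*

### E. Frequencies above the optical band

Finally, let $\lambda>\lambda_{\max}$, so that $\mu>\mu_{\max}=\lambda_{\max}-Z-2a\ge4D$. By Eq. (2), a mode would satisfy

$$-z_i(Tu)_i=B_iu_i,\qquad B_i=\mu+(Jw)_i+2aw_i>0 .$$

In particular, no $z_i$ vanishes. Let $u^\uparrow$ and $u^\downarrow$ be the restrictions of $u$ to the sites with $z_i>0$ and $z_i<0$. Dividing by $z_i$ and pairing with $u^\uparrow-u^\downarrow$, we find

$$-\langle u^\uparrow,Tu^\uparrow\rangle+\langle u^\downarrow,Tu^\downarrow\rangle=\sum_i\frac{B_i|u_i|^2}{|z_i|}\ge\mu\|u\|^2+\sum_i(Jw)_i|u^\downarrow_i|^2. \tag{28}$$

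The first term on the left is at most $\mu_{\max}\|u^\uparrow\|^2$. The DM part of the second is at most $4D\|u^\downarrow\|^2$. Its exchange part is at most $\sum_i(Jw)_i|u_i^\downarrow|^2$, because $2|u_iu_j|\le|u_i|^2+|u_j|^2$ and $w_j>1$ wherever $z_j<0$. Thus $\mu\|u\|^2\le\mu_{\max}\|u\|^2$, so $u=0$.

*There is no uniformly precessing localized mode, of any amplitude, above the optical band.*

## 5. Conclusions

We have proved that the untruncated semiclassical equations of the checkerboard ferromagnet possess intrinsic localized modes that decay exponentially in the whole plane. Under condition (17), the existence question for uniformly precessing modes outside the bands and above the Zeeman frequency is settled up to a set of frequencies of measure zero. Modes exist at every frequency in the topological gap, at almost every frequency below the acoustic band, and at none above the optical band. We have also obtained an orbitally stable family and the limiting envelope equations at the upper edge of the gap.

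The proofs do not cover the exceptional frequencies below the acoustic band, nor the part of the topological gap with $\lambda\le Z$ that appears when condition (17) fails. The stability of the modes in the topological gap also remains open.
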